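\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dm}{\,d\mu}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rad}{rad}

\title[Sharp volume pinching]{Sharp volume pinching for the Green function in positive Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim and Park showed that on a closed manifold with $\ric\ge(n-1)g$ the volume deficit is at most a dimensional constant times the integral gap $\fint(1-|\nabla b|^2)\,dV$, where $b$ is the Green distance function of Manea. We determine the exact infimum of the integral gap in every dimension $n\ge3$ and for every value of the volume. It is the gap of a spherical suspension with pole at a vertex, and it is approached precisely when the radius at the pole tends to $\pi$. The same comparison holds for every nondecreasing convex function of $1-|\nabla b|^2$. As a consequence we find the best constant in the inequality of Kim and Park, which is $1$ for $n=3,4$ and $\frac{(n-2)^2}{4(n-1)}$ for $n\ge11$. We also prove the converse inequality, so that the integral gap and the volume deficit are comparable.
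\end{abstract}

\maketitle

\section{Introduction}

Under a lower Ricci curvature bound, the Green function gives rise to a smooth substitute for the distance from a point. Colding \cite{Col12} proved that this function is $1$-Lipschitz when $\ric\ge0$, and Honda--Peng \cite{HP} proved the corresponding almost rigidity theorem. In positive Ricci curvature the gradient estimate is due to Manea \cite{Man}, and its relation to the volume was studied by Kim--Park \cite{KP}. In this paper we find the sharp form of that relation.

Throughout, $(M^n,g)$ is a closed connected Riemannian manifold with $n\ge3$ and $\ric\ge(n-1)g$. We write $\omega_k=\vol(\S^k)$ and
\[
\theta=\theta(M,g)=\frac{\vol(M,g)}{\vol(\S^n)}\in(0,1].
\]
Given $p\in M$, define $G_p$ and $b_p$ by
\[
\Big(-\Delta+\frac{n(n-2)}4\Big)G_p=(n-2)\omega_{n-1}\delta_p,\qquad G_p=\big(2\sin(b_p/2)\big)^{2-n},\qquad b_p(p)=0.
\]
By \cite[Theorem 1.1]{Man}, the function $b_p:M\to[0,\pi]$ is well-defined and $|\nabla b_p|\le1$. Kim and Park introduced the integral gap
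\[
\E_p(M,g)=\fint_M(1-|\nabla b_p|^2)\,dV_g
\]
and proved in \cite[Theorem 1.1]{KP} that
\begin{equation}\label{eq:KP}
1-\theta\le C_n\,\E_p(M,g)
\end{equation}
with an unspecified constant $C_n$. They also showed that the exponent of $\E_p$ cannot be raised. Manea's estimates have since been developed for weighted manifolds \cite{WW}, Einstein manifolds \cite{MR} and $p$-Green functions \cite{Wang}, but to our knowledge \eqref{eq:KP} has not been improved.

We ask how small $\E_p$ can be when the volume is prescribed. A candidate comes from a singular space, namely a spherical suspension $dr^2+\sin^2r\,g_N$ of volume $\theta\omega_n$. Its Green function with pole at a vertex is $\theta^{-1}(2\sin(r/2))^{2-n}$, so its gradient deficit and integral gap are
\begin{equation}\label{eq:Phi}
e_\theta(r)=\frac{1-\theta^{2/(n-2)}}{1-\theta^{2/(n-2)}\sin^2(r/2)},\qquad \Phi_n(\theta)=\fint_{\S^n}e_\theta(r)\,dV.
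\end{equation}
Here and below, $r$ denotes on $\S^n$ the distance from a fixed point. The function $\Phi_n$ decreases strictly from $\Phi_n(0)=1$ to $\Phi_n(1)=0$. Our main result is that this candidate is the answer.

\begin{theorem}[Sharp volume pinching]\label{thm:main}
Let $(M^n,g)$ be a closed connected Riemannian manifold with $n\ge3$ and $\ric\ge(n-1)g$. Then, for every $p\in M$,
\begin{equation}\label{eq:main}
\E_p(M,g)\ge\Phi_n\left(\frac{\vol(M,g)}{\vol(\S^n)}\right),
\end{equation}
with equality if and only if $(M,g)$ is the unit round sphere. For every $\theta\in(0,1]$, the infimum of $\E_p$ over all such manifolds of volume $\theta\omega_n$ equals $\Phi_n(\theta)$.
\end{theorem}

In particular $\vol(M)\ge\vol(\S^n)\big(\fint_M|\nabla b_p|^2\big)^{(n-2)/2}$. No smallness of the gap is needed for \eqref{eq:main} to be informative. For instance, $\E_p\le\Phi_n(1/2)$ forces $\theta>1/2$, so that $M$ is simply connected. In dimension three,
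\[
\Phi_3(\theta)=\frac{4(1-\theta^2)}{(1+\sqrt{1-\theta^2})^2},\qquad \Phi_3(1/2)=0.861\ldots.
\]
Theorem \ref{thm:main} also determines the best constant in \eqref{eq:KP}.

\begin{corollary}[The optimal linear constant]\label{cor:const}
The smallest constant for which \eqref{eq:KP} holds is $C_n^*=\sup_{0<\theta<1}(1-\theta)/\Phi_n(\theta)$. We have
\[
C_3^*=C_4^*=1,\qquad C_n^*=\frac{(n-2)^2}{4(n-1)}\quad\text{for }n\ge11.
\]
For $5\le n\le10$ the supremum is attained in $(0,1)$, and
\[
\max\Big\{1,\frac{(n-2)^2}{4(n-1)}\Big\}<C_n^*\le\frac{n^2+4n-8}{8(n-1)}.
\]
\end{corollary}

The inequality \eqref{eq:main} is the case $F(z)=z$ of the next theorem. Taking $F(z)=z^\alpha$, we obtain the sharp volume pinching by every $L^\alpha$ norm of the gradient deficit, $1\le\alpha<\infty$.

\begin{theorem}[Convex comparison]\label{thm:convex}
In the setting of Theorem \ref{thm:main}, every continuous nondecreasing convex function $F:[0,1]\to\R$ satisfies
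\begin{equation}\label{eq:convex}
\fint_MF(1-|\nabla b_p|^2)\,dV_g\ge\fint_{\S^n}F(e_\theta)\,dV,
\end{equation}
and this bound is optimal for all $n$, $\theta$ and $F$. In particular,
\begin{equation}\label{eq:moments}
\fint_M|\nabla b_p|^\alpha\,dV_g\le\fint_{\S^n}(1-e_\theta)^{\alpha/2}\,dV\qquad\text{for }0<\alpha\le2.
\end{equation}
For each $\alpha>2$, \eqref{eq:moments} fails even up to a factor depending on $n$ and $\alpha$.
\end{theorem}

The proof starts from the observation that $\fint|\nabla b_p|^2$ is a series in negative moments of $G_p$ with positive coefficients, hence a convex functional of $G_p$. Such functionals can be estimated by symmetrization. That step, Lemma \ref{lem:sym}, follows a classical method: see Talenti \cite{Tal}, Alvino--Lions--Trombetti \cite{ALT} for equations with lower order terms, and B\'erard--Besson--Gallot \cite{BBG} for the heat equation on closed manifolds. The closest analogue of \eqref{eq:moments} that we know is the gradient comparison for the Dirichlet problem in \cite{Tal} and, in positive Ricci curvature, in Mondino--Vedovato \cite{MV}. To reach a general $F$, we compare each superlevel set of $b_p$ with a cap in its own suspension, chosen so that the fluxes of the Green functions per unit volume agree.

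We next describe the manifolds for which \eqref{eq:main} is almost an equality. Let $\rad(p)=\max_Md(p,\cdot)$, and define the normalized excess
\[
\D_p(M,g)=\theta^{-2/(n-2)}\big(\E_p(M,g)-\Phi_n(\theta)\big).
\]

\begin{theorem}[Almost equality]\label{thm:stab}
For $n\ge3$ there exists $c_n>0$ such that, in the setting of Theorem \ref{thm:main},
\begin{equation}\label{eq:rem}
\D_p(M,g)\ge c_n(\pi-\diam M)^n.
\end{equation}
Moreover, a sequence $(M_i^n,g_i,p_i)$ of such manifolds satisfies $\D_{p_i}(M_i,g_i)\to0$ if and only if $\rad(p_i)\to\pi$.
\end{theorem}

No lower bound on the volumes is assumed here. Our last result shows that \eqref{eq:KP} can be reversed.

\begin{theorem}[Converse pinching]\label{thm:converse}
For $n\ge3$ there exists $C_n>0$ such that, in the setting of Theorem \ref{thm:main} and with $m=\max_Mb_p$,
\begin{equation}\label{eq:converse}
\E_p(M,g)\le\Phi_n\big(\sin^{n-2}(m/2)\big)\le C_n(1-\theta).
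\end{equation}
\end{theorem}

Thus $\E_p$ is comparable to the volume deficit, and the gaps at any two poles are comparable to each other. A two-sided bound for a weighted gap was proved in \cite[Proposition 2.4]{KP}. The weight there vanishes at $b_p=\pi$, and removing it is the content of Theorem \ref{thm:converse}. We do not determine the best constant in the last inequality of \eqref{eq:converse}.

\subsection*{Organization of the paper}
Section \ref{sec:comp} contains the proofs of the inequalities \eqref{eq:main}, \eqref{eq:convex} and \eqref{eq:rem}. In Section \ref{sec:opt} we characterize and construct extremal sequences, which completes the proofs of Theorems \ref{thm:main}, \ref{thm:convex} and \ref{thm:stab}, and we compute $C_n^*$. Theorem \ref{thm:converse} is proved in Section \ref{sec:conv}.

\section{Comparison with the spherical suspension}\label{sec:comp}

Fix $p\in M$ and write $G=G_p$, $b=b_p$ and $d_x=d(x,\cdot)$. Let $\mu$ be the volume measure of $M$ normalized to have mass one, and set
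\[
\nu=\frac{n-2}2,\qquad\Lambda=\nu(\nu+1)=\frac{n(n-2)}4,\qquad\kappa=\frac{4\omega_{n-1}}{n\omega_n},\qquad\tau=\theta^{1/\nu}.
\]
We work with the normalized Green function $u=\theta G$. Since $u\in W^{1,1}(M)$, its equation reads
\begin{equation}\label{eq:weak}
\int_M\big(\langle\nabla u,\nabla\varphi\rangle+\Lambda u\varphi\big)\dm=\Lambda\kappa\,\varphi(p)\qquad\text{for all Lipschitz }\varphi.
\end{equation}
In particular $\int_Mu\dm=\kappa$ does not depend on $M$. For $k\ge1$ let $\psi_k(z)=4^{-k}z^{-k/\nu}$, a decreasing convex function on $(0,\infty)$. Put $y=\psi_1(u)$, so that $y^k=\psi_k(u)$ and $\tau y=\sin^2(b/2)$. Then $y$ is Lipschitz, $y(p)=0$, and almost everywhere
\begin{equation}\label{eq:series}
|\nabla b|^2=\frac{\tau y}{1-\tau y}\,\frac{|\nabla u|^2}{\nu^2u^2}=\sum_{k\ge1}\tau^ky^{k-2}|\nabla y|^2.
\end{equation}

The index $0$ refers to the same objects on the unit sphere. Thus $u_0=(2\sin(r/2))^{2-n}$, $y_0=\sin^2(r/2)$ and $|\nabla y_0|^2=y_0(1-y_0)$, whence
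\begin{equation}\label{eq:series0}
1-e_\theta=\frac{\tau(1-y_0)}{1-\tau y_0}=\sum_{k\ge1}\tau^ky_0^{k-2}|\nabla y_0|^2.
\end{equation}
We write $a_k=\int_{\S^n}y_0^k\dm_0$. The letters $c,C$ denote positive constants depending only on $n$, unless indicated otherwise.

\subsection{Level set identities}
The equation allows us to remove the gradient from each term of \eqref{eq:series}.

\begin{lemma}\label{lem:level}
For $k\ge1$ and $t\ge0$,
\begin{equation}\label{eq:level}
\int_{\{y>t\}}y^{k-2}|\nabla y|^2\dm=\frac{\nu+1}{\nu+k}\int_{\{y>t\}}\big(y^k-4^\nu t^{k+\nu}u\big)\dm.
\end{equation}
Consequently,
\begin{equation}\label{eq:gapseries}
1-\E_p=\sum_{k\ge1}\frac{\nu+1}{\nu+k}\tau^k\int_My^k\dm,\qquad 1-\Phi_n(\theta)=\sum_{k\ge1}\frac{\nu+1}{\nu+k}\tau^ka_k,
\end{equation}
and
\begin{equation}\label{eq:rec}
\frac{\nu+1}{\nu+k}\,a_k=a_{k-1}-a_k.
\end{equation}
\end{lemma}

\begin{proof}
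Take $\varphi=(y^{k+\nu}-t^{k+\nu})_+$ in \eqref{eq:weak}. This function vanishes at $p$. Since $u=(4y)^{-\nu}$, on $\{y>t\}$ we have
\[
\langle\nabla u,\nabla\varphi\rangle=-4^{-\nu}\nu(\nu+k)y^{k-2}|\nabla y|^2,\qquad u\varphi=4^{-\nu}y^k-t^{k+\nu}u.
\]
This gives \eqref{eq:level}. The other identities follow from the case $t=0$, applied on $M$ and on $\S^n$, together with \eqref{eq:series} and \eqref{eq:series0}.
\end{proof}

\subsection{Symmetrization of the Green function}
The Hessian of a smooth function vanishes almost everywhere on each of its level sets. As $\Delta u=\Lambda u>0$ away from $p$, all level sets of $u$ are null. By connectedness, $t\mapsto\mu(\{u<t\})$ is therefore an increasing homeomorphism from $[\min u,\infty)$ onto $[0,1)$. Let $u_*$ be its inverse, put $u_*(1)=\infty$, and for $0<\sigma\le1$ define
\[
\Omega_\sigma=\{u<u_*(\sigma)\},\qquad U(\sigma)=\int_{\Omega_\sigma}u\dm=\int_0^\sigma u_*,\qquad \ell(\sigma)=\frac{U(\sigma)}{U_0(\sigma)}.
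\]
The function $U$ is convex, with $U'=u_*$, $U(0)=0$ and $U(1)=\kappa$. On the sphere, $\Omega_\sigma^0$ is the cap of measure $\sigma$ centered at the antipode of the pole. Let $I(\sigma)=\area(\partial\Omega^0_\sigma)/\omega_n$.

We use the L\'evy--Gromov inequality in the form proved by B\'erard--Besson--Gallot \cite{BBG}: every open set $\Omega\subset M$ with smooth boundary satisfies
\begin{equation}\label{eq:BBG}
\frac{\area(\partial\Omega)}{\vol(M)}\ge\beta\,I(\mu(\Omega)),\qquad\beta=\left(\frac{\int_0^{\pi/2}\cos^{n-1}t\,dt}{\int_0^{(\diam M)/2}\cos^{n-1}t\,dt}\right)^{1/n}\ge1.
\end{equation}

\begin{lemma}\label{lem:sym}
The function $\ell$ is nonincreasing on $(0,1]$, and $\ell(1)=1$. In particular,
\begin{equation}\label{eq:sym}
\ell\ge1,\qquad U'\le\ell\,U_0',\qquad(\max y)^{-\nu}=\ell(0^+)\ge1.
\end{equation}
Moreover, $\ell(1/2)-1\ge c(\pi-\diam M)^n$.
\end{lemma}

\begin{proof}
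Let $0<\sigma_1<\sigma_2<1$, $t_j=u_*(\sigma_j)$ and $A=\{t_1<u<t_2\}$. Testing \eqref{eq:weak} with $\min\{(t_2-u)_+,t_2-t_1\}$ gives
\[
\int_A|\nabla u|^2\dm\le\Lambda(t_2-t_1)U(\sigma_2).
\]
The coarea formula, Sard's theorem and \eqref{eq:BBG} give
\[
\int_A|\nabla u|\dm\ge\beta(t_2-t_1)\min_{[\sigma_1,\sigma_2]}I.
\]
Since $\mu(A)=\sigma_2-\sigma_1$, the Cauchy--Schwarz inequality yields
\[
\frac{t_2-t_1}{\sigma_2-\sigma_1}\le\frac{\Lambda U(\sigma_2)}{\beta^2\min_{[\sigma_1,\sigma_2]}I^2}.
\]
Hence $U'$ is locally Lipschitz on $(0,1)$ and $U''\le\beta^{-2}\Lambda U/I^2$ almost everywhere. On the sphere, $d\sigma/dr=-I$, and $-I\,\partial_ru_0=\Lambda U_0$ by the divergence theorem. Thus $U_0''=\Lambda U_0/I^2$.

The Wronskian $W=UU_0'-U'U_0$ therefore satisfies $W(0^+)=0$ and
\[
W'\ge(1-\beta^{-2})UU_0''\ge0.
\]
It follows that $\ell'=-W/U_0^2\le0$. Since $U(1)=U_0(1)$ and $\ell(0^+)=\min u/\min u_0$, we obtain \eqref{eq:sym}. Finally,
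\[
\ell(1/2)-1=\int_{1/2}^1\frac W{U_0^2}\ge\frac{W(1/2)}{2\kappa^2}\ge\frac{1-\beta^{-2}}{2\kappa^2}\int_0^{1/2}U_0U_0'',
\]
and $1-\beta^{-2}\ge\frac2n(1-\beta^{-n})\ge c(\pi-\diam M)^n$.
\end{proof}

We pass from $U$ to the moments of $y$ by the majorization argument of Hardy--Littlewood--P\'olya.

\begin{lemma}\label{lem:HLP}
Let $0<\sigma\le1$ and let $V$ be absolutely continuous on $[0,\sigma]$ with $V'>0$. If $V\le U$, with equality at $0$ and at $\sigma$, then
\[
\int_{\Omega_\sigma}y^k\dm\le\int_0^\sigma\psi_k(V')\qquad\text{for all }k\ge1.
\]
\end{lemma}

\begin{proof}
The left-hand side is $\int_0^\sigma\psi_k(U')$. The function $\psi_k'(U')$ is bounded and nondecreasing, so convexity and integration by parts give
\[
\int_0^\sigma\big(\psi_k(V')-\psi_k(U')\big)\ge\int_0^\sigma\psi_k'(U')(V-U)'=\int_0^\sigma(U-V)\,d\big(\psi_k'(U')\big)\ge0.\qedhere
\]
\end{proof}

\subsection{The integral gap on superlevel sets}
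The following localized form of \eqref{eq:main} is the main step.

\begin{proposition}\label{prop:local}
For every $\sigma\in(0,1]$,
\[
\int_{\Omega_\sigma}(1-|\nabla b|^2)\dm\ge\int_{\Omega_\sigma^0}e_\theta\dm_0.
\]
\end{proposition}

\begin{proof}
By continuity we may assume $\sigma<1$. Write $l=\ell(\sigma)\ge1$. Since $\ell$ is nonincreasing, Lemma \ref{lem:HLP} applies to $V=lU_0$ on $[0,\sigma]$ and gives
\[
\int_{\Omega_\sigma}y^k\dm\le l^{-k/\nu}\int_{\Omega_\sigma^0}y_0^k\dm_0.
\]
We have $\Omega_\sigma=\{y>t\}$ and $\Omega^0_\sigma=\{y_0>t_0\}$, where $t=\psi_1(U'(\sigma))$ and $t_0=\psi_1(U_0'(\sigma))$. By \eqref{eq:sym}, $t\ge l^{-1/\nu}t_0$, and so
\[
t^{k+\nu}U(\sigma)\ge l^{-k/\nu}t_0^{k+\nu}U_0(\sigma).
\]
Inserting both bounds in \eqref{eq:level}, and then using \eqref{eq:level} on the sphere, we find
\[
\int_{\Omega_\sigma}y^{k-2}|\nabla y|^2\dm\le l^{-k/\nu}\int_{\Omega_\sigma^0}y_0^{k-2}|\nabla y_0|^2\dm_0.
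\]
We drop the factor $l^{-k/\nu}\le1$, multiply by $\tau^k$ and sum. By \eqref{eq:series} and \eqref{eq:series0}, $\int_{\Omega_\sigma}|\nabla b|^2\dm\le\int_{\Omega^0_\sigma}(1-e_\theta)\dm_0$. Both sets have measure $\sigma$, so this is the assertion.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main}, \eqref{eq:convex} and \eqref{eq:moments}]
The case $\sigma=1$ of Proposition \ref{prop:local} is \eqref{eq:main}. Let $s\in[0,1]$. Since $e_\theta$ is nondecreasing in $r$, the set $\{e_\theta>s\}$ is, up to a null set, either empty or a cap $\Omega_\sigma^0$. In the latter case,
\[
\int_{\S^n}(e_\theta-s)_+\dm_0\le\int_{\Omega_\sigma}(1-|\nabla b|^2-s)\dm\le\int_M(1-|\nabla b|^2-s)_+\dm.
\]
In the former case the first integral is zero. Thus \eqref{eq:convex} holds for $F(z)=(z-s)_+$. A general $F$ is a uniform limit of its piecewise linear interpolants, each of which is a constant plus a nonnegative combination of such functions. This proves \eqref{eq:convex}. The choice $F(z)=-(1-z)^{\alpha/2}$ gives \eqref{eq:moments}.
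\end{proof}

By \eqref{eq:gapseries},
\begin{equation}\label{eq:Dseries}
\D_p=\sum_{k\ge1}\frac{\nu+1}{\nu+k}\tau^{k-1}\Big(a_k-\int_My^k\dm\Big),
\end{equation}
and every term is nonnegative by Lemma \ref{lem:HLP} with $V=U_0$. The first term already controls $\ell$.

\begin{lemma}\label{lem:rem}
For each $\sigma\in(0,1)$ there is $c(n,\sigma)>0$ such that
\[
\D_p\ge c(n,\sigma)\min\{1,\ell(\sigma)-1\}.
\]
\end{lemma}

\begin{proof}
Fix a nonzero $\eta\in C_c^\infty((0,\sigma))$ with $0\le\eta\le U_0$. If $0\le s\le\ell(\sigma)-1$, then $V=U_0+s\eta\le U$ on $[0,1]$ by Lemma \ref{lem:sym}. If also $s\le s_0(n,\sigma)$, with $s_0$ small, Lemma \ref{lem:HLP} and Taylor's formula give
\[
\int_My\dm\le\int_0^1\psi_1(U_0'+s\eta')\le a_1-s\int_0^1\eta\,\psi_1''(U_0')U_0''+C(n,\sigma)s^2.
\]
The last integral is positive. After decreasing $s_0$, we obtain $\D_p\ge c(n,\sigma)s$ from \eqref{eq:Dseries}. Now take $s=\min\{s_0,\ell(\sigma)-1\}$.
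\end{proof}

Lemmas \ref{lem:sym} and \ref{lem:rem} with $\sigma=1/2$ prove \eqref{eq:rem}. In particular, equality in \eqref{eq:main} forces $\diam M=\pi$, and then $M$ is the unit sphere by Cheng's maximal diameter theorem. On the unit sphere both sides of \eqref{eq:main} vanish.

\section{Almost equality and optimality}\label{sec:opt}

We recall the comparison theorems in the form needed below. For every $x\in M$,
\begin{equation}\label{eq:BG}
\mu(B_s(x))\ge\mu_0(B_s)\quad(s>0),\qquad\Delta\cos d_x+n\cos d_x\ge0\quad\text{weakly on }M,
\end{equation}
where $B_s$ is a ball in $\S^n$. Since $\cos d_x$ is Lipschitz, the second inequality can be tested against any nonnegative function in $W^{1,1}(M)$.

\subsection{Extremal sequences}
We use the following consequence of the quantitative Obata theorem of Cavalletti--Mondino--Semola \cite[Theorem 1.3]{CMS}. If $f_i$ are Lipschitz functions on closed $n$-manifolds $M_i$ with $\ric\ge(n-1)g_i$, and
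\begin{equation}\label{eq:obata}
\int f_i\dm_i\to0,\qquad\int f_i^2\dm_i\to\frac1{n+1},\qquad\int|\nabla f_i|^2\dm_i\to\frac n{n+1},
\end{equation}
then there are $x_i\in M_i$ with $\|f_i-\cos d_{x_i}\|_{L^2(\mu_i)}\to0$.

\begin{proof}[Proof of Theorem \ref{thm:stab}]
It remains to prove the second assertion. We show that each of the two conditions is equivalent to
\begin{equation}\label{eq:ell1}
\ell_i(\sigma)\to1\qquad\text{for all }\sigma\in(0,1).
\end{equation}
The functions $U_i$ are convex, so \eqref{eq:ell1} implies $U_i'\to U_0'$ pointwise on $(0,1)$. As $0\le y_i\le1$, it also implies
\begin{equation}\label{eq:momconv}
\int y_i^k\dm_i\to a_k\qquad\text{for all }k\ge1.
\end{equation}

If $\D_{p_i}\to0$, then \eqref{eq:ell1} holds by Lemma \ref{lem:rem}. Conversely, the $k$th term of \eqref{eq:Dseries} is at most $a_{k-1}-a_k$ by \eqref{eq:rec}. Hence \eqref{eq:momconv} gives $\D_{p_i}\to0$ by dominated convergence.

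Next suppose that $\rad(p_i)\to\pi$. For $0<s<\pi$ put $\sigma_i(s)=1-\mu_i(B_s(p_i))$ and $\sigma_0(s)=1-\mu_0(B_s)$. Applying \eqref{eq:BG} at $p_i$ and at a farthest point from $p_i$, we get $\mu_0(B_{\rad(p_i)-s})\le\sigma_i(s)\le\sigma_0(s)$ for large $i$. Thus $\sigma_i\to\sigma_0$ pointwise. Testing \eqref{eq:weak} with $\cos d_{p_i}$ and using \eqref{eq:BG} gives
\[
\Lambda\kappa\le(\Lambda+n)\int u_i\cos d_{p_i}\dm_i,
\]
with equality on the sphere. Since $U_i(\sigma)$ is the least integral of $u_i$ over a set of measure $\sigma$,
\begin{align*}
\int_0^\pi U_i(\sigma_i(s))\sin s\,ds&\le\int u_i(1-\cos d_{p_i})\dm_i\\
&\le\int u_0(1-\cos r)\dm_0=\int_0^\pi U_0(\sigma_0(s))\sin s\,ds.
\end{align*}
If $\ell_i(\sigma)\ge1+\ve$ along a subsequence, then $U_i\ge(1+\ve)U_0$ on $[0,\sigma]$ and $U_i\ge U_0$ elsewhere. By Fatou's lemma this contradicts the last display. So \eqref{eq:ell1} holds.

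Finally assume \eqref{eq:ell1}, and let $f_i=1-2y_i$. By Lemma \ref{lem:level} with $k=2$, the three integrals in \eqref{eq:obata} are affine functions of the first two moments of $y_i$. By \eqref{eq:momconv} they converge to their values for $1-2y_0=\cos r$, which is \eqref{eq:obata}. Let $x_i$ be the resulting points. Then
\[
\int_0^\pi\big(\mu_i(B_s(x_i))-\mu_0(B_s)\big)\sin s\,ds=\int\cos d_{x_i}\dm_i\to0.
\]
The integrand on the left is nonnegative and equals $\sigma_0(s)\sin s$ for $s>\rad(x_i)$. Hence $\rad(x_i)\to\pi$, and it suffices to show that $d(p_i,x_i)\to0$.

By Li--Yau \cite{LY}, the heat kernel of $M_i$ satisfies
\[
K_t(p_i,\cdot)\le C\vol(B_{\sqrt t}(p_i))^{-1}e^{-d_{p_i}^2/(5t)}.
\]
Since $G_i=(n-2)\omega_{n-1}\int_0^\infty e^{-\Lambda t}K_t(p_i,\cdot)\,dt$, this and \eqref{eq:BG} give $u_i\le Cd_{p_i}^{2-n}$, that is, $f_i\le1-2c\,d_{p_i}^2$. Suppose that $d(p_i,x_i)\ge2\rho>0$ along a subsequence. Choose $\rho'\in(0,\rho)$ with $\cos\rho'\ge1-c\rho^2$. Then $\cos d_{x_i}-f_i\ge c\rho^2$ on $B_{\rho'}(x_i)$, a set of measure at least $\mu_0(B_{\rho'})$. This contradicts the choice of $x_i$.
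\end{proof}

\subsection{Optimality of the profile}
Suppose that $g$ is a metric on $\S^n$ which is rotationally symmetric about $p$. Then $u$ is radial, and the divergence theorem on the complement of a ball shows that it is strictly decreasing. Writing $I_g(\sigma)=\area(\partial\Omega_\sigma)/\vol(\S^n,g)$, we obtain
\begin{equation}\label{eq:radial}
u=U'(\sigma),\qquad|\nabla u|=\frac{\Lambda U(\sigma)}{I_g(\sigma)}\qquad\text{on }\partial\Omega_\sigma.
\end{equation}

\begin{proof}[End of the proofs of Theorems \ref{thm:main} and \ref{thm:convex}]
Fix $\theta\in(0,1)$. We round off the vertices of a suspension. Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $(-\infty,1/2]$ and $\chi=0$ on $[1,\infty)$. For $0<\ve<\gamma<1$ set $w(s)=\gamma^2+(1-\gamma^2)\chi(s/\ve)$, and solve
\[
\phi''=\tfrac12w'(\phi)-\phi,\qquad\phi(0)=0,\qquad\phi'(0)=1.
\]
Then $(\phi')^2=w(\phi)-\phi^2$. So $\phi$ increases to $\gamma$ and returns symmetrically to zero at time $R=2\int_0^\gamma(w(s)-s^2)^{-1/2}ds$. Near the two endpoints it equals $\sin r$ and $\sin(R-r)$. Thus $dr^2+\phi^2g_{\S^{n-1}}$ is a smooth metric on $\S^n$. Its sectional curvature is at least $1$, because $-\phi''\ge\phi$ and $1-(\phi')^2\ge\phi^2$.

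Wherever $\phi\ge\ve$ we have $\phi=\gamma\cos(r-R/2)$. As $\ve\to0$, therefore, $R\to\pi$, $\phi\to\gamma\sin r$, and the volume tends to $\gamma^{n-1}\omega_n$, locally uniformly in $\gamma$. The volume is continuous in $\gamma$, so we can choose $\ve_i\to0$ and $\gamma_i\to\theta^{1/(n-1)}$ such that the resulting metrics $g_i$ have volume exactly $\theta\omega_n$.

Let $p_i$ be the point $r=0$. Then $I_{g_i}\to I$ pointwise. Since $\rad(p_i)\to\pi$, \eqref{eq:ell1} holds, so $U_i\to U_0$ and $U_i'\to U_0'$. By \eqref{eq:series} and \eqref{eq:radial}, the value of $1-|\nabla b_{p_i}|^2$ on $\partial\Omega_\sigma$ converges to the value of $e_\theta$ on $\partial\Omega_\sigma^0$, for every $\sigma\in(0,1)$. Bounded convergence gives
\[
\fint F(1-|\nabla b_{p_i}|^2)\,dV_{g_i}\to\fint_{\S^n}F(e_\theta)\,dV
\]
for every continuous $F$. This proves the optimality of \eqref{eq:main} and \eqref{eq:convex}.

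It remains to consider $\alpha>2$. For $g=R^2g_{\S^n}$ we have $I_g=I/R$ and $\theta=R^n$. Recall that $U\le\kappa$, $y\le1$ and $u\ge4^{-\nu}$. By \eqref{eq:series} and \eqref{eq:radial}, $\tau^{-1}|\nabla b|^2$, viewed as a function of $\sigma\in(0,1)$, tends to zero pointwise as $R\to0$. On the other hand, \eqref{eq:gapseries} and Jensen's inequality give
\[
\tau^{-1}\int|\nabla b|^2\dm\ge\int y\dm\ge\psi_1(\kappa)>0.
\]
So no subsequence of these functions is uniformly integrable, and $\tau^{-\alpha/2}\int|\nabla b|^\alpha\dm\to\infty$. Since $1-e_\theta\le\tau$, the ratio of the two sides of \eqref{eq:moments} is unbounded.
\end{proof}

\subsection{The optimal linear constant}

\begin{proof}[Proof of Corollary \ref{cor:const}]
The formula for $C_n^*$ follows from Theorem \ref{thm:main}. We write $(1-\theta)/\Phi_n(\theta)=P(\tau)/H(\tau)$, where
\[
P(\tau)=\frac{1-\tau^\nu}{1-\tau}=\nu\int_0^1(1-t+t\tau)^{\nu-1}dt,\qquad H(\tau)=\int_{\S^n}\frac{d\mu_0}{1-\tau y_0}=\sum_{k\ge0}a_k\tau^k.
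\]
If $n=3$ or $4$, then $P\le1\le H$, with equalities at $\tau=0$. Hence $C_n^*=1$.

Let $n\ge5$, so that $\nu>1$. The distribution of $y_0$ has density proportional to $z^\nu(1-z)^\nu$ on $(0,1)$. Evaluating beta integrals, we obtain
\begin{equation}\label{eq:at1}
H(1)=\frac{n-1}\nu,\qquad\frac{H'(1)}{H(1)}=\frac{\nu+1}{\nu-1},\qquad P(1)=\nu,\qquad\frac{P'(1)}{P(1)}=\frac{\nu-1}2.
\end{equation}
In particular $C_n^*\ge\nu^2/(n-1)$. For the upper bound consider the operator
\begin{align*}
\mathcal AZ&=\tau(1-\tau)Z'+\Big(n-1-\frac n2\tau\Big)Z\\
&=\tau^{2-n}(1-\tau)^{\nu+1}\big(\tau^{n-1}(1-\tau)^{-\nu}Z\big)'.
\end{align*}
The second expression shows that if $Z$ is bounded near $0$ and $\mathcal AZ\ge0$ on $(0,1)$, then $Z\ge0$. The recursion \eqref{eq:rec} gives $\mathcal AH=n-1$, and direct differentiation gives
\[
\mathcal AP=(\nu+1)P+\nu(1-2\theta),\qquad\theta=\tau^\nu.
\]
By convexity of $z^\nu$ and concavity of $z^{(\nu-1)/\nu}$,
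\[
(1-t+t\tau)^{\nu-1}\le(1-t+t\theta)^{(\nu-1)/\nu}\le1-\frac{\nu-1}\nu\,t(1-\theta).
\]
Thus $P\le\nu-\frac{\nu-1}2(1-\theta)$, and
\[
\mathcal AP\le\nu^2-\frac{\nu^2-4\nu-1}2(1-\theta)\le N:=\max\Big\{\nu^2,\frac{\nu^2+4\nu+1}2\Big\}.
\]
Taking $Z=\frac N{n-1}H-P$, we conclude that $C_n^*\le N/(n-1)$. The number $\nu^2-4\nu-1$ is positive for $n\ge11$ and negative for $5\le n\le10$. This gives the value of $C_n^*$ in the first case and the stated upper bound in the second.

Finally, let $5\le n\le10$. Since $a_1=1/2$, we have $(P/H)'(0)=1/2>0$. By \eqref{eq:at1},
\[
\Big(\log\frac PH\Big)'(1)=\frac{\nu^2-4\nu-1}{2(\nu-1)}<0.
\]
Hence the maximum of $P/H$ on $[0,1]$ is interior and exceeds both endpoint values.
\end{proof}

\section{The converse inequality}\label{sec:conv}

In this section we prove Theorem \ref{thm:converse}. Put $\ve=1-\theta$. The main point is that $\cos b$ comes within $C\ve$ of $-1$.

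\begin{proposition}\label{prop:max}
We have $1+\cos m\le C\ve$.
\end{proposition}

As in the work of Colding \cite{Col96}, Petersen \cite{Pet} and Aubry \cite{Aub}, we regard the functions $k_x=\cos d_x$ as approximate eigenfunctions and use the surjectivity of an associated map to $\S^n$. We may assume $\ve\le\ve_n$ for a small $\ve_n\le1/2$, since otherwise the proposition is trivial.

As $\ve\to0$, the manifold $M$ converges to $\S^n$ in the measured Gromov--Hausdorff sense \cite{Col96,Col97}. Under this convergence the eigenvalues $0=\lambda_0<\lambda_1\le\cdots$ of $-\Delta$ converge \cite[Section 7]{CC3}, and the Gromov--Hausdorff approximations can be taken to be homeomorphisms (\cite[Appendix 1]{CC1}; see also \cite[Theorem 3.3]{KM}). So for $\ve_n$ small:
\begin{itemize}
\item[(a)] $\lambda_{n+2}\ge n+1$;
\item[(b)] there is a continuous map $\Xi:\S^n\to M$ with $d(\Xi(\xi),\Xi(-\xi))\ge3\pi/4$ for all $\xi$.
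\end{itemize}

By Bishop's inequality, the push-forward of $\theta\mu$ by $d_x$ is at most the push-forward of $\mu_0$ by $r$. Together with \eqref{eq:BG}, this gives
\begin{equation}\label{eq:bishop}
\int\Gamma(r)\dm_0\le\int\Gamma(d_x)\dm\le\frac1\theta\int\Gamma(r)\dm_0
\end{equation}
for nonnegative nonincreasing $\Gamma$. It also gives $|\int\zeta(d_x)\dm-\int\zeta(r)\dm_0|\le2\ve\sup|\zeta|$ for bounded $\zeta$.

\begin{lemma}\label{lem:approx}
Let $h=\cos b$, or $h=k_x$ for some $x\in M$. Then $\Delta h+nh\ge0$ weakly on $M$, and
\[
0\le\int h\dm\le C\ve,\qquad\Big|\int h^2\dm-\frac1{n+1}\Big|\le C\ve.
\]
\end{lemma}

\begin{proof}
For $k_x$ this follows from \eqref{eq:BG} and the preceding remarks. For $\cos b=1-\frac12G^{-1/\nu}$, the equation $\Delta G=\Lambda G$ gives
\[
\Delta\cos b+n\cos b=n\cos^2(b/2)(1-|\nabla b|^2)\ge0\qquad\text{on }M\setminus\{p\}.
\]
The inequality extends weakly across $p$ because $\cos b$ is Lipschitz. Since $b\le d_p$, we have $G\ge u_0(d_p)\ge4^{-\nu}$, and therefore
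\[
0\le\cos b-k_p\le C\big(G-u_0(d_p)\big).
\]
By \eqref{eq:bishop}, $\int(G-u_0(d_p))\dm\le\kappa/\theta-\kappa\le C\ve$. The integral bounds for $\cos b$ now follow from those for $k_p$.
\end{proof}

\begin{lemma}\label{lem:antipode}
There is a point $q\in M$ with $(n+1)\int k_q\cos b\dm\le-1+C\ve$.
\end{lemma}

\begin{proof}
Norms are taken in $L^2(\mu)$. Fix an orthonormal eigenbasis, and let $\Pi$ be the orthogonal projection onto the span $E$ of the eigenfunctions with indices $1,\dots,n+1$. Let $h$ be as in Lemma \ref{lem:approx}, with coefficients $h_j$ in this basis. Testing $\Delta h+nh\ge0$ against $1+h\ge0$ gives $\int(|\nabla h|^2-nh^2)\dm\le n\int h\dm$. Hence
\[
\sum_{j\ge1}(\lambda_j-n)h_j^2\le C\ve.
\]
Each term is nonnegative by the Lichnerowicz theorem. By (a) and Lemma \ref{lem:approx},
\begin{equation}\label{eq:proj}
\|h-\Pi h\|^2\le C\ve,\qquad\Big|\|\Pi h\|^2-\frac1{n+1}\Big|\le C\ve.
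\end{equation}

For $\ve_n$ small, $\Theta(x)=\Pi k_x/\|\Pi k_x\|$ is therefore a continuous map from $M$ to the unit sphere of $E$, which has dimension $n$. We claim that it is onto. If it omits a point, the Borsuk--Ulam theorem applied to $\Theta\circ\Xi$ gives $x,x'\in M$ with $d(x,x')\ge3\pi/4$ and $\Theta(x)=\Theta(x')$. By \eqref{eq:proj}, $\|k_x-k_{x'}\|^2\le C\ve$. But $k_x-k_{x'}\ge1/\sqrt2$ on $B_{\pi/4}(x)$, which contradicts \eqref{eq:BG} when $\ve_n$ is small.

Write $f=\cos b$ and choose $q$ with $\Theta(q)=-\Pi f/\|\Pi f\|$. By \eqref{eq:proj},
\[
\int k_qf\dm\le-\|\Pi k_q\|\,\|\Pi f\|+\|k_q-\Pi k_q\|\,\|f-\Pi f\|\le-\frac1{n+1}+C\ve.\qedhere
\]
\end{proof}

A mean value inequality turns this integral bound into a pointwise one with no loss in the exponent.

\begin{proof}[Proof of Proposition \ref{prop:max}]
Let $o\in\S^n$ be the point $r=0$, and identify functions on $\S^n$ with distributions by means of $\mu_0$. The distribution $-\delta_o+(n+1)\cos r$ annihilates the first spherical harmonics, so it equals $(\Delta+n)\Gamma$ for some radial $\Gamma$. This function is smooth away from $o$, and $\frac{\omega_{n-1}}{\omega_n}r^{n-1}\Gamma'(r)\to-1$ as $r\to0$. Thus $\Gamma'/\sin r$ is bounded above on $(0,\pi)$. Adding a large multiple of $\cos r$ and then a constant, we obtain a nonnegative nonincreasing function $\Gamma$, depending only on $n$, with
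\[
(\Delta+n)\Gamma=-\delta_o+(n+1)\cos r+B,\qquad B=1+n\int\Gamma\dm_0.
\]

Let $q$ be given by Lemma \ref{lem:antipode} and put $\Gamma_q=\Gamma(d_q)\in W^{1,1}(M)$. For Lipschitz $\varphi$ define
\[
T(\varphi)=\int\big(n\Gamma_q\varphi-\langle\nabla\Gamma_q,\nabla\varphi\rangle\big)\dm+\frac{\varphi(q)}\theta-\int\big((n+1)k_q+B\big)\varphi\dm.
\]
Since $\Gamma'\le0$, Laplacian comparison gives $(\Delta+n)\Gamma_q\ge(n+1)k_q+B$ weakly on $M\setminus\{q\}$. The flux of $-\nabla\Gamma_q$ at $q$, with respect to $\mu$, is $1/\theta$. Hence $T(\varphi)\ge0$ whenever $\varphi\ge0$. In particular $T(f)\le T(1)$ for $f=\cos b$. By \eqref{eq:bishop} and $\int k_q\dm\ge0$,
\[
T(1)\le\frac{B-1}\theta+\frac1\theta-B\le C\ve.
\]
The first integral in $T(f)$ is nonnegative, because $\Gamma_q\ge0$ and $\Delta f+nf\ge0$. Lemmas \ref{lem:approx} and \ref{lem:antipode} now give
\[
\frac{f(q)}\theta\le(n+1)\int k_qf\dm+B\int f\dm+C\ve\le-1+C\ve.
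\]
Thus $1+\cos m\le1+f(q)\le C\ve$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
By Lemma \ref{lem:sym}, $U'\le\ell(0^+)U_0'=(\max y)^{-\nu}U_0'$. As $\psi_k$ is decreasing and $\tau\max y=\sin^2(m/2)$,
\[
\tau^k\int_My^k\dm=\tau^k\int_0^1\psi_k(U')\ge\sin^{2k}(m/2)\,a_k.
\]
Summing in \eqref{eq:gapseries} gives $\E_p\le\Phi_n(\sin^{n-2}(m/2))$. By \eqref{eq:Phi} and Proposition \ref{prop:max},
\[
\Phi_n\big(\sin^{n-2}(m/2)\big)\le\cos^2(m/2)\int_{\S^n}\frac{d\mu_0}{1-y_0}=\frac{n-1}{n-2}(1+\cos m)\le C(1-\theta).\qedhere
\]
\end{proof}

\end{document}
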